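\documentclass{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{axiom}[theorem]{Axiom}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\nw}{\mathrm{new}}
\newcommand{\Abar}{\overline{A}}
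\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cohomology of local Galois groups with bounded ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11S15, 11S25; Secondary 20E18.}

\begin{abstract}
Let $K$ be a complete discretely valued field with perfect residue field of characteristic $p$, and let $G_K^s\subset G_K$ be a ramification group in the upper numbering. When $K$ has characteristic $p$, we express the mod $p$ cohomology of $G_K/G_K^s$ through functions converging on a disc around the diagonal. This determines it in every degree, together with all inflation maps. As a consequence, in either characteristic and for every $s>1$, the group $G_K/G_K^s$ and its maximal pro-$p$ quotient have infinite $H^n(-,\Fp)$ for all $n\geq 2$. In particular their $p$-cohomological dimension is infinite, as is that of every open subgroup.
\end{abstract}

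\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our subject is the mod $p$ cohomology of the Galois group of the maximal extension of a local field with \emph{bounded ramification}. These are the groups compared in Deligne's theory of close local fields \cite{Del84}. The maximal pro-$p$ Galois group of a local field is free or Demushkin, so its cohomology is very simple. Its quotients by ramification groups are much less well understood. The problem of describing the ramification filtration group-theoretically goes back to Shafarevich, cf.\ the introduction of \cite{Abr21b}.

We begin with the results of Gordeev and Abrashkin on these quotients. In \S\ref{ss:comp} we state a \emph{comparison} of their cohomology with a complex of convergent power series. In \S\ref{ss:coho} we give the resulting \emph{computation} of the cohomology and of the cohomological dimension. The relation of the method to earlier work is explained in \S\ref{ss:earlier}.

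Throughout, $K$ is a complete discretely valued field with perfect residue field $k$ of characteristic $p$, and $v$ is the valuation on $K^{\mathrm{sep}}$ with $v(K^\times)=\mathbb Z$. For a real number $s>0$, let $G_K^s$ be the ramification subgroup of $G_K=\Gal(K^{\mathrm{sep}}/K)$ in the upper numbering of \cite[Ch.~IV]{Ser79}. Put
\[
Q_K^s:=G_K/G_K^s,\qquad P_K^s:=\text{the maximal pro-$p$ quotient of }Q_K^s .
\]
Thus $Q_K^s$ classifies the extensions whose upper breaks are all $<s$. For $s\le1$ the group $P_K^s$ only sees unramified extensions. We therefore write
\[
\Pi_K^s\quad\text{for either }\ Q_K^s\ \text{ with }s>0,\quad\text{or }\ P_K^s\ \text{ with }s>1 .
\]

When $k$ is finite, $P_K^s$ is finitely generated by local class field theory. Gordeev \cite{Gor82} discovered that bounding the ramification of a $p$-extension of a local field imposes infinitely many relations; this is a statement about $H^2$. Abrashkin described the ramification groups explicitly in nilpotency class $<p$ (see \cite{Abr98a,Abr21a}), and he proved the following theorem about the whole group.

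\begin{theorem}[\cite{Abr98b}]\label{thm:abr}
Suppose $K$ has characteristic $p$. Every finitely generated closed subgroup of $P_K^s$ which is not open is a free pro-$p$ group. In particular, $P_K^s$ is torsion-free.
\end{theorem}

So neither torsion nor abelian subgroups force the cohomological dimension to be large, and these results leave room for it to be $2$. To our knowledge it was not known whether it is finite, and no group $H^n(\Pi_K^s,\Fp)$ with $n\ge3$ had been determined.

\subsection{Comparison results}\label{ss:comp}

\begin{construction}\label{cons:intro}
Let $K=k((t))$. For $n\geq0$ let
\[
A^n_s(K)=\Big\{\sum_J a_Jx^J\in K[[x_1,\dots,x_n]]\ :\ v(a_J)+s|J|\to+\infty\Big\}.
\]
We regard its elements as functions of $n+1$ points $t_0=t$ and $t_i=t(1+x_i)$, which converge when $v(t_i/t_0-1)\ge s$ for all $i$. These rings form a complex, with
\[
(df)(t_0,\dots,t_{n+1})=\sum_{j=0}^{n+1}(-1)^jf(t_0,\dots,\widehat{t_j},\dots,t_{n+1}).
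\]
The Artin--Schreier operator $\wp(f)=f^p-f$ is an endomorphism of this complex. Details are given in \S\ref{s:taylor}.
\end{construction}

\begin{introthm}[Comparison, cf.\ Thm~\ref{thm:comp}]\label{A}
Let $K=k((t))$. There is a quasi-isomorphism
\[
\mathrm R\Gamma(\Pi_K^s,\Fp)\simeq \fib\big(\wp:A_s^\bullet(K)\to A_s^\bullet(K)\big),
\]
under which inflation corresponds to restriction to a smaller disc. Moreover, for $s>1$, inflation gives $H^*(P_K^s,\Fp)\simeq H^*(Q_K^s,\Fp)$.
\end{introthm}

\begin{proof}[Idea of proof]
The Taylor series of an element fixed by $G_K^s$ converges on the disc $v(x)\geq s$. Hence the complex is also defined over the extension $N/K$ with group $\Pi_K^s$. By Galois descent, it is enough to show that over $N$ the right hand side is a resolution of $\Fp$. If the disc contained a point $\tau$ with \emph{constant} Taylor series, then $f\mapsto f(\tau,t_0,t_1,\dots)$ would be a contracting homotopy. We show that $t$ is well approximated in $N$ by $q$-th powers, for arbitrarily large powers $q$ of $p$. These are \emph{almost} constant points, lying just outside the disc. They suffice because every cocycle has a representative converging on a slightly larger disc.
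\end{proof}

\subsection{Cohomology results}\label{ss:coho}

The answer is indexed by the integers which are close to certain multiples of $s$.

\begin{defn}\label{def:index}
For integers $j\ge0$ put $w(2j)=pj$ and $w(2j+1)=pj+1$. Let $\nu=(\nu_0,\nu_1,\dots)$ be a sequence of non-negative integers, almost all zero. Put
\[
|\nu|=\sum_i\nu_i,\qquad w(\nu)=\sum_ip^i\,w(\nu_i),\qquad \nu^+=(\nu_0+1,\nu_1,\nu_2,\dots).
\]
So $w(\nu^+)-w(\nu)$ is $1$ if $\nu_0$ is even, and is $p-1$ if $\nu_0$ is odd. For an integer $m\ge1$, call $(m,\nu)$ \emph{admissible} if either $p\nmid m$ and $\nu_0$ is even, or $p\mid m$ and $\nu_0$ is odd. Define
\[
S_n(s)=\big\{(m,\nu)\text{ admissible}\ :\ |\nu|=n,\quad s\,w(\nu)\le m<s\,w(\nu^+)\big\}.
\]
\end{defn}

\begin{introthm}[Cohomology in all degrees, cf.\ \S\ref{ss:proofB}]\label{B}
Let $K=k((t))$ and $n\geq1$. There are isomorphisms of abelian groups
\[
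H^{n+1}(\Pi_K^s,\Fp)\simeq\bigoplus_{(m,\nu)\in S_n(s)}k .
\]
For $s\le s'$, the inflation map to $H^{n+1}(\Pi_K^{s'},\Fp)$ is the identity on the summands indexed by $S_n(s)\cap S_n(s')$, and is zero on the others. The same holds for $n=0$, with one more summand $k/\wp(k)$ which does not depend on $s$.
\end{introthm}

\begin{proof}[Idea of proof]
The operator $\wp$ is bijective on elements of positive valuation, so we may discard these. What remains is graded by the powers of $t$. The coefficient of $t^{-m}$ is the cochain complex of the formal multiplicative group with values in the character $-m$, truncated in degree $m/s$. The divided powers of $t\frac{d}{dt}$ act on $t^{-m}$ through the $p$-adic digits of $-m$, and we resolve one digit at a time. Modulo Frobenius, only the digit of $p^0$ contributes a differential.
\end{proof}

\begin{introthm}[Cohomological dimension, cf.\ \S\ref{ss:proofC}]\label{C}
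Let $K$ have characteristic $0$ or $p$.
\begin{enumerate}
\item If $s>1$, then $H^n(\Pi',\Fp)$ is infinite for every open subgroup $\Pi'\subset\Pi_K^s$ and every $n\ge2$. So is $H^n(P_K^s,\Lambda)$, for every non-zero finite $P_K^s$-module $\Lambda$ killed by $p$.
\item Every open subgroup of $Q_K^s$ (for $s>0$) or of $P_K^s$ (for $s>1$) has infinite $p$-cohomological dimension.
\item If $k$ is finite and $s<s'$, then the inflation map $H^n(\Pi_K^s,\Fp)\to H^n(\Pi_K^{s'},\Fp)$ has finite image for every $n$.
\end{enumerate}
\end{introthm}

\begin{proof}[Idea of proof]
In characteristic $p$ one counts the elements of $S_n(s)$. In characteristic $0$, the field of norms identifies an open normal subgroup of $p$-power index in $\Pi_K^s$ with a group covered by Thm~\ref{B}.
\end{proof}

\begin{example}[Low degrees]\label{ex:low}
Let $K=k((t))$.
\begin{enumerate}
\item The set $S_0(s)$ consists of the integers $0<m<s$ prime to $p$, as Artin--Schreier theory predicts.
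\item The group $H^3(\Pi_K^s,\Fp)$ has one copy of $k$ for each solution of one of the following conditions:
\[
\begin{array}{lll}
sp^i\le m<s(p^i+1), & p\nmid m, & 1\le i;\\[2pt]
s(p^i+p^j)\le m<s(p^i+p^j+1),\quad & p\nmid m,\quad & 1\le i<j;\\[2pt]
s(p^j+1)\le m<s(p^j+p), & p\mid m, & 1\le j.
\end{array}
\]
\item The hypothesis $s>1$ in Thm~\ref{C}(1) is sharp. If $\nu_0$ is even, the only integer in $[w(\nu),w(\nu^+))$ is divisible by $p$. If $\nu_0$ is odd, none is. Hence $S_n(1)$ is empty, and $H^n(Q_K^1,\Fp)=0$ for all $n\ge2$, although $\mathrm{cd}_p\,Q_K^1=\infty$.
\end{enumerate}
\end{example}

\begin{remark}[Mixed characteristic]
Let $K$ have characteristic $0$. By \cite{Del84} there are isomorphisms $Q_K^s\simeq Q^s_{k((t))}$ for $s\le v(p)$, compatible as $s$ varies. So Thm~\ref{B} holds for $K$ in this range. For larger $s$ we obtain the explicit description for an open subgroup of $\Pi_K^s$ (Lem~\ref{lem:norms}), but not for $\Pi_K^s$ itself. Thm~\ref{C} has no such restriction.
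\end{remark}

\subsection{Comparison with earlier methods}\label{ss:earlier}

\begin{remark}[Ramification as a radius of convergence]
It is well known that ramification is measured by the size of a disc over which an extension splits. This underlies \cite{Del84} and is the definition used by Abbes--Saito \cite{AS02}. In mixed characteristic, Colmez \cite{Col08} showed that the conductor of an algebraic number is given by its radius of convergence in $\mathbf B_{\mathrm{dR}}^+$. Our Taylor map is the equal characteristic counterpart of $\overline K\to\mathbf B^+_{\mathrm{dR}}$, and $A^1_s$ corresponds to Colmez's subrings of convergent elements. Prop~\ref{prop:taylor} is an explicit form of this principle. The groupoid structure on the neighbourhoods of the diagonal also appears in the work of Abbes and Saito, see \cite{Sai09}, where it is used to study covers and sheaves. The new point in Thm~\ref{A} is that this groupoid computes the cohomology of $\Pi_K^s$ in all degrees.
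\end{remark}

\begin{remark}[Other ingredients]
Extensions with break just below $s$, in which $t$ is close to a $q$-th power, are a basic tool of Abrashkin, cf.\ \cite[\S1.4]{Abr21a}. A related approximation phenomenon is behind the non-surjective endomorphisms of \cite{MR84,KT18}. The periodic resolutions in \S\ref{s:trunc} are filtered versions of the standard ones for $\Fp[X]/(X^p)$; the numbers $w(\nu)$ are the weights occurring in the cohomology of $\mathbb G_a$, cf.\ \cite{CPSK77}. We do not use the results of Gordeev or Abrashkin in the proofs.
\end{remark}

\subsection{Conventions and notation}

\begin{convention}[Herbrand functions]\label{conv:H}
For a finite separable extension $L/K$ with ramification index $e$, let $\psi_{L/K}$ be its Herbrand function. We use the following standard facts, for which see \cite[Ch.~IV]{Ser79} and \cite[\S1]{Win83}.
\begin{enumerate}
\item Herbrand functions compose in towers. We have $s\le\psi_{L/K}(s)\le es$, with equality on the right if $L/K$ is tame, and $G_K^s\cap G_L=G_L^{\psi_{L/K}(s)}$.
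\item If $L/K$ is Galois and $\Gal(L/K)^s=1$, then $\Gal(L/K)^a=1$ for some $0<a<s$, and $\psi_{L/K}$ has slope $e$ on $[s,\infty)$.
\item Suppose $K$ has characteristic $p$, and $f\in K$ has $v(f)=-m<0$ with $p\nmid m$. Then $\wp(X)=f$ defines a totally ramified cyclic extension of degree $p$ with break $m$. Its Herbrand function is $z\mapsto m+p(z-m)$ for $z\ge m$.
\end{enumerate}
\end{convention}

\begin{notation}\label{nota:N}
Let $N_K^s/K$ be the extension with Galois group $\Pi_K^s$. If $L\subset N_K^s$ is finite over $K$ and $z=\psi_{L/K}(s)$, then
\begin{equation}\label{eq:open}
N_K^s=N_L^{z},\qquad \Gal(N_K^s/L)=\Pi_L^{z}.
\end{equation}
For $\Pi=Q$ this holds because $G_K^s=G_L^z$. For $\Pi=P$ one uses in addition that the kernel of $Q_K^s\to P_K^s$ has no non-trivial $p$-quotient.
\end{notation}

\begin{notation}
For a complete valued field $L$ and $s>0$, let $L\langle x_1,\dots,x_n\rangle_s$ be the ring of series $\sum a_Jx^J$ with $v(a_J)+s|J|\to\infty$. It is complete for the Gauss valuation $v_s=\min_J\,(v(a_J)+s|J|)$. For a non-zero integer $i$, we write $i_p$ for the largest power of $p$ dividing $i$. For an endomorphism $\alpha$ of a complex, $\fib(\alpha)$ is its cone shifted by $-1$.
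\end{notation}

\subsection{Structure of the paper}
There are two parts.
\begin{itemize}
\item In \S\ref{s:taylor}--\S\ref{s:main1} we treat \emph{convergence and descent}. We estimate Taylor expansions, prove a Poincar\'e lemma from an axiom on almost constant points, verify the axiom, and deduce Thm~\ref{A}.
\item In \S\ref{s:trunc}--\S\ref{s:main2} we carry out the \emph{computation}. The algebra in \S\ref{s:trunc} is independent of the first part. Thms~\ref{B} and~\ref{C} are proved in \S\ref{s:main2}.
\end{itemize}

\section{Convergent Taylor expansions}\label{s:taylor}

In this section we define the complexes $A_s^\bullet(L)$ for extensions of bounded ramification. Until the end of \S\ref{s:main1} we assume $K=k((t))$.

\subsection{The Taylor map}

\begin{construction}
The formula $\sum c_it^i\mapsto\sum c_it^i(1+x)^i$ defines a ring homomorphism $T:K\to K[[x]]$. A separable algebraic extension $L/K$ is formally \'etale. Hence $T$ extends uniquely to a ring homomorphism
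\[
T:L\to L[[x]]\qquad\text{with }\ T(f)\equiv f \pmod x .
\]
By uniqueness, $T$ commutes with $K$-embeddings. Writing $T(f)=\sum_jf_jx^j$, we have
\begin{equation}\label{eq:cocycle}
\sum_jT(f_j)(x)\,z^j=T(f)(x+z+xz)\qquad\text{in }L[[x,z]].
\end{equation}
Indeed, both sides are ring homomorphisms in $f$ which lift the identity of $L$ and agree on $K$.
\end{construction}

\begin{prop}[Convergence]\label{prop:taylor}
Let $L=k_L((u))$ be a finite Galois extension of $K$ with $\Gal(L/K)^s=1$. Let $e$ be its ramification index and $\psi=\psi_{L/K}$. For $f=\sum_ic_iu^i\in L$ with $c_i\in k_L$, we have $T(f)\in L\langle x\rangle_s$ and
\begin{equation}\label{eq:star}
e\cdot v_s\big(T(f)-f\big)=\min\{\,i+i_p\,\psi(s)\ :\ i\ne0,\ c_i\ne0\,\}.
\end{equation}
In particular $v_s(T(f))=v(f)$.
\end{prop}

\begin{proof}
Put $\rho=\psi(s)/e$. Define a continuous ring homomorphism
\[
T_u:L\to L\langle y\rangle_\rho,\qquad \sum c_iu^i\mapsto\sum c_iu^i(1+y)^i .
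\]
The coefficient of $y^j$ in $T_u(f)$ is $\sum_i\binom ijc_iu^i$, and its non-zero terms have distinct valuations. For $i\ne0$, the least $j\ge1$ with $\binom ij\ne0$ in $\Fp$ is $i_p$. So $e\cdot v_\rho(T_u(f)-f)$ is the right hand side of \eqref{eq:star}. It remains to compare $T_u$ with $T$.

Write $t=\Theta(u)$ with $\Theta\in k_L[[Z]]$ of order $e$. Let $G_0$ be the inertia group of $L/K$. The $e$ elements $\sigma(u)$, $\sigma\in G_0$, are distinct zeros of $\Theta(Z)-t$. By Weierstrass preparation, $\Theta(Z)-t$ is the product of $\prod_{\sigma\in G_0}(Z-\sigma u)$ and a unit of $\mathcal O_L[[Z]]$. Substituting $Z=u(1+y)$ gives
\[
F(y):=\frac{T_u(t)}{t}-1=W(y)\prod_{\sigma\in G_0}(y-\gamma_\sigma),
\qquad \gamma_\sigma=\frac{\sigma u}{u}-1,\quad W\in\mathcal O_L[[y]]^\times .
\]
The lower ramification group of index $\psi(s)$ is trivial, so $v(\gamma_\sigma)<\rho$ for $\sigma\ne1$. Hence $F=F_1y\,(1+g(y))$ with $F_1\in L^\times$, $g\in L\langle y\rangle_\rho$ and $v_\rho(g)>0$. By \cite[Ch.~IV, \S3, Lem.~3]{Ser79},
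\[
v_\rho(F)=v(F_1)+\rho=\sum_{\sigma\in G_0}\min\{\rho,v(\gamma_\sigma)\}=\psi^{-1}(e\rho)=s .
\]
Therefore $Y\mapsto F_1^{-1}x-Yg(Y)$ is a contraction of $\{Y\in xL\langle x\rangle_s: v_s(Y)\ge\rho\}$. Its fixed point $Y$ is the compositional inverse of $F$. The substitutions $y\mapsto Y(x)$ and $x\mapsto F(y)$ are mutually inverse and do not decrease valuations. So they are isometries between $L\langle y\rangle_\rho$ and $L\langle x\rangle_s$.

Finally, $f\mapsto T_u(f)(Y(x))$ is a continuous $k$-algebra homomorphism which lifts the identity of $L$ and sends $t$ to $t(1+x)$. By uniqueness it equals $T$.
\end{proof}

\subsection{The convergent complex}

\begin{construction}\label{cons:complex}
Let $L/K$ be finite Galois with $\Gal(L/K)^s=1$. Put $A^n_s(L)=L\langle x_1,\dots,x_n\rangle_s$. For $0\le j\le n+1$ define continuous ring homomorphisms $d^j:A_s^n(L)\to A_s^{n+1}(L)$ as follows.
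\begin{itemize}
\item For $j\ge1$, the map $d^j$ is $L$-linear, fixes $x_i$ for $i<j$, and sends $x_i$ to $x_{i+1}$ for $i\ge j$.
\item The map $d^0$ sends $c\in L$ to $T(c)(x_1)$, and sends $1+x_i$ to $(1+x_{i+1})/(1+x_1)$.
\end{itemize}
In the language of Construction~\ref{cons:intro}, $d^j$ omits $t_j$. By Prop~\ref{prop:taylor} these maps are well defined and do not decrease $v_s$. They satisfy $d^jd^i=d^id^{j-1}$ for $i<j$: the only case which is not immediate is $d^1d^0=d^0d^0$ on $L$, and this is \eqref{eq:cocycle}. So $d=\sum_j(-1)^jd^j$ makes $A_s^\bullet(L)$ a complex. The group $\Gal(L/K)$ acts on it through the coefficients, and $\wp$ is an equivariant endomorphism. Put
\[
C_s(L)=\fib\big(\wp:A_s^\bullet(L)\to A_s^\bullet(L)\big),\qquad
\Abar^\bullet_s(L)=A_s^\bullet(L)\big/\{f:v_s(f)>0\}.
\]
If $N/K$ is any Galois extension fixed by $G_K^s$, we define $A^\bullet_s(N)$, $\Abar^\bullet_s(N)$ and $C_s(N)$ as the colimits over the finite Galois subextensions. No completion is taken.
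\end{construction}

\begin{lemma}\label{lem:ses}
For $N$ as above and all $n\ge0$ there is a natural exact sequence
\[
0\to H^{n-1}(\Abar_s^\bullet(N))/\wp\to H^n(C_s(N))\to H^n(\Abar_s^\bullet(N))^{\wp=0}\to0 .
\]
\end{lemma}

\begin{proof}
On $\{f: v_s(f)>0\}$ the map $\wp$ is bijective, with inverse $f\mapsto-\sum_{i\ge0}f^{p^i}$. So $C_s(N)$ is quasi-isomorphic to the fibre of $\wp$ on $\Abar_s^\bullet(N)$.
\end{proof}

\section{Axiom AC and the Poincar\'e lemma}\label{s:AC}

We first isolate the property of $N$ which makes $\Abar_s^\bullet(N)$ exact in positive degrees. We then check it for $N_K^s$, and treat degree zero separately.

\subsection{Axiom: almost constant points}

\begin{axiom}[AC]
Let $N/K$ be a Galois extension fixed by $G_K^s$. Say that $(N,s)$ satisfies \emph{Axiom AC} if, for all real numbers $0<a<s$ and $B$, there is $\tau\in N$ with
\[
v(\tau/t-1)\ge a\qquad\text{and}\qquad v_s\big(T(\tau)-\tau\big)\ge B .
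\]
\end{axiom}

\begin{prop}[Poincar\'e lemma]\label{prop:poincare}
If $(N,s)$ satisfies Axiom AC, then $H^n(\Abar_s^\bullet(N))=0$ for all $n\ge1$.
\end{prop}

\begin{proof}
\emph{Step 1: a larger disc.} A cohomology class is represented by a polynomial $f\in L[x_1,\dots,x_n]$ with $v_s(df)>0$, where $L\subset N$ is finite Galois over $K$. Choose $0<a<s$ with $\Gal(L/K)^a=1$. Then $f$ and $df$ belong to $A_a^\bullet(L)$. The function $r\mapsto v_r(df)$ is continuous on $[a,s]$. So, after moving $a$ closer to $s$, we may assume $v_a(df)>0$.

Choose $B$ with $B-1\ge a$ and $v_a(f)+B-1-a>0$. Take $\tau$ as in Axiom AC, and a finite Galois extension $L'\subset N$ of $K$ containing $L$ and $\tau$. Put
\[
b=\frac{\tau}{t}-1\in L',\qquad b'=\frac{T(\tau)(x_1)}{t}-1\in A^1_s(L').
\]
Then $v(b)\ge a$ and $v_s(b'-b)\ge B-1\geq a$.

\emph{Step 2: the homotopy.} For $l\geq0$ define a continuous ring homomorphism $h:A_a^{l+1}(L)\to A_s^l(L')$ by
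\[
h(c)=T(c)(b)\quad(c\in L),\qquad h(1+x_i)=\frac{1+x_{i-1}}{1+b},
\]
where $x_0=0$. It is well defined and satisfies $v_s(hg)\ge v_a(g)$, by Prop~\ref{prop:taylor} applied with $a$ in place of $s$. On $A^n_a(L)$ we have
\begin{equation}\label{eq:hd}
hd^0=\text{the inclusion into }A_s^n(L'),\qquad hd^{j+1}=d^jh\quad(1\le j\le n).
\end{equation}
All these maps are continuous ring homomorphisms, so it suffices to check \eqref{eq:hd} on the variables and on $L$. The identity $hd^0(c)=c$ is \eqref{eq:cocycle}, which holds in $L\langle x,z\rangle_a$, evaluated at $x=b$ and $1+z=(1+b)^{-1}$. The other checks are immediate.

\emph{Step 3: the error term.} It remains to compare $hd^1$ and $d^0h$. For $c\in L$ and $1\le i\le n$,
\begin{align*}
hd^1(c)&=T(c)(b), & hd^1(1+x_i)&=\frac{1+x_i}{1+b},\\
d^0h(c)&=T(c)(b'), & d^0h(1+x_i)&=\frac{1+x_i}{1+b'}.
\end{align*}
For the second line, note that $1+b'=(1+x_1)\big(1+T(b)(x_1)\big)$. If $T(c)=\sum c_jx^j$, the continuity of $T$ on $L'$ gives $d^0h(c)=\sum_jT(c_j)(x_1)\,T(b)(x_1)^j$, which equals $T(c)(b')$ by \eqref{eq:cocycle}.

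Write $f=\sum_Ja_Jx^J$ and consider
\[
\Phi(z)=\sum_JT(a_J)(z)\prod_{i=1}^n\Big(\frac{x_i-z}{1+z}\Big)^{J_i}\ \in\ L\langle z,x_1,\dots,x_n\rangle_a .
\]
Then $v_a(\Phi)\ge v_a(f)$, and the formulas above say that $hd^1f=\Phi(b)$ and $d^0hf=\Phi(b')$. For $j\geq1$ we have $v_s(b'^j-b^j)\ge(j-1)a+B-1$. Hence
\[
v_s(d^0hf-hd^1f)\ge v_a(f)+B-1-a>0 .
\]

By \eqref{eq:hd} we have $h\,df+d\,hf=f+(d^0hf-hd^1f)$. Since also $v_s(h\,df)\ge v_a(df)>0$, we conclude that $f=d(hf)$ in $\Abar_s^n(L')$.
\end{proof}

\subsection{Verification: Axiom AC}

\begin{lemma}\label{lem:ratio}
Let $r>0$ if $\Pi=Q$, and $r>1$ if $\Pi=P$. As $L$ runs over the finite Galois subextensions of $N_K^r/K$, the infimum of $\psi_{L/K}(r)/e(L/K)$ is $0$.
\end{lemma}

\begin{proof}
By Convention~\ref{conv:H}(1), the ratio does not increase when $L$ grows. Since $N_K^r/K$ is Galois, we may therefore allow $L$ to be non-Galois.

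There is a finite subextension $L_0$ with $z_0=\psi_{L_0/K}(r)>1$. Take $L_0=K$ if $r>1$, and a sufficiently ramified tame extension otherwise. Suppose $L_j\subset N_K^r$ has been constructed, with uniformizer $u$ and with $z_j=\psi_{L_j/K}(r)>1$. Let $m$ be the largest integer prime to $p$ with $m<z_j$. Then $m\ge1$ and $z_j-m\le2$. Let $L_{j+1}/L_j$ be defined by $\wp(X)=u^{-m}$. Its break is $m<z_j$, so $L_{j+1}\subset N_K^r$ by \eqref{eq:open}. Moreover
\[
z_j\le z_{j+1}=m+p(z_j-m)\le z_j+2(p-1).
\]
Thus $z_j$ grows at most linearly in $j$, whereas $e(L_j/K)\ge p^j$.
\end{proof}

\begin{prop}\label{prop:AC}
The pair $(N_K^s,s)$ satisfies Axiom AC.
\end{prop}

\begin{proof}
Let $a$ and $B$ be given. Choose $r$ with $a<r<s$, and with $r>1$ if $\Pi=P$. Choose a power $q$ of $p$ with $q(s-r)\ge B$. By Lem~\ref{lem:ratio} there is a finite Galois extension $L=k_L((u))\subset N_K^r$ of $K$ whose ramification index $e$ and Herbrand function $\psi$ satisfy
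\[
q\,\psi(r)/e\le r-a .
\]
Write $t=\sum_{i>0}c_iu^i$ and put $\tau=\sum_{q\mid i}c_iu^i$. Since $T(t)-t=tx$, formula \eqref{eq:star} with $r$ in place of $s$ gives
\begin{equation}\label{eq:indices}
i+i_p\,\psi(r)\ge e(1+r)\qquad\text{whenever }c_i\ne0 .
\end{equation}
If $c_i\neq0$ and $q\nmid i$, then $i_p<q$, and \eqref{eq:indices} gives $i/e\ge1+a$. Hence $v(\tau/t-1)\ge a$. If $c_i\neq 0$ and $q\mid i$, then $\psi(s)=\psi(r)+e(s-r)$ gives
\[
i+i_p\,\psi(s)\ge q\,e\,(s-r)\ge eB .
\]
By \eqref{eq:star}, this means that $v_s(T(\tau)-\tau)\ge B$.
\end{proof}

\subsection{Degree zero}

\begin{lemma}\label{lem:zero}
The map $\wp$ on $H^0(\Abar_s^\bullet(N_K^s))$ is surjective, with kernel $\Fp$.
\end{lemma}

\begin{proof}
If $f\in N_K^s$ and $v(f^p-f)>0$, then $f$ is congruent to an element of $\Fp$. This determines the kernel.

A class is represented by some $f=\sum c_iu^i$ in a finite Galois extension $L=k_L((u))\subset N_K^s$ of $K$, with $v_s(T(f)-f)>0$. Suppose $i<0$ and $c_i\ne0$, and write $i=-m\,i_p$. Then \eqref{eq:star} gives $m<\psi_{L/K}(s)$. As $k_L$ is perfect, $f$ is congruent modulo $\wp(L)$ to an element of the form
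\[
c_0+\sum_{p\nmid m,\ 0<m<\psi_{L/K}(s)}c'_m\,u^{-m}.
\]
By Convention~\ref{conv:H}(3) and \eqref{eq:open}, there is $g\in N_K^s$ with $\wp(g)=f$.

We must check that $g$ is a cocycle in $\Abar_s^\bullet(N_K^s)$. The series $\xi=T(g)-g$ has no constant term, and $v_s(\wp(\xi))>0$. The map $\wp$ is bijective on elements of positive valuation, and its kernel on a domain is $\Fp$. So $v_s(\xi-c)>0$ for some $c\in\Fp$. The constant term shows that $c=0$.
\end{proof}

\section{Main theorems I: comparison}\label{s:main1}

We now combine the previous section with Galois descent.

\begin{theorem}\label{thm:comp}
Let $K=k((t))$. There is a quasi-isomorphism $\mathrm R\Gamma(\Pi_K^s,\Fp)\simeq C_s(K)$. For $s\le s'$, inflation along $\Pi_K^{s'}\to\Pi_K^s$ corresponds to the inclusion $C_s(K)\subset C_{s'}(K)$. For $s>1$, inflation along $Q_K^s\to P_K^s$ corresponds to the identity of $C_s(K)$.
\end{theorem}

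\begin{proof}
Put $N=N_K^s$. By Props~\ref{prop:poincare} and~\ref{prop:AC}, together with Lems~\ref{lem:ses} and~\ref{lem:zero}, the map $\Fp\to C_s(N)$ is a resolution by discrete $\Pi_K^s$-modules. Its terms are finite sums of the modules
\[
A_s^n(N)=N\otimes_KA_s^n(K).
\]
Each of these is a direct sum of copies of $N$. By the additive form of Hilbert's Theorem 90 it has no higher cohomology, and its invariants are $A_s^n(K)$. Hence $C_s(K)$ computes $\mathrm R\Gamma(\Pi_K^s,\Fp)$.

Enlarging $s$, or passing from $P$ to $Q$, gives an equivariant inclusion of these resolutions which extends the identity of $\Fp$. This proves the two compatibilities.
\end{proof}

\section{Truncated cohomology of the formal multiplicative group}\label{s:trunc}

In this section we compute the cohomology of the complexes which will appear as the graded pieces of $\Abar_s^\bullet(K)$. Unadorned tensor products are over $\Fp$.

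\subsection{Statement}

\begin{construction}\label{cons:D}
For an integer $m\ge0$, let $D^\bullet(m)$ be the complex with $D^n(m)=\Fp[[y_1,\dots,y_n]]$ and
\begin{align*}
(dg)(y_1,\dots,y_{n+1})={}&(1+y_1)^{-m}g(y_2,\dots,y_{n+1})\\
&+\sum_{j=1}^n(-1)^jg(y_1,\dots,y_j+y_{j+1}+y_jy_{j+1},\dots,y_{n+1})\\
&+(-1)^{n+1}g(y_1,\dots,y_n).
\end{align*}
For a real number $R\ge0$, let $D^\bullet(m,R)$ be its quotient by the series having only terms of total degree $>R$. Write $H^n(m,R)$ for the cohomology of this quotient. The map $g\mapsto g^p$ induces
\[
\Fr:H^n(m,R)\to H^n(pm,pR).
\]
\end{construction}

\begin{prop}\label{prop:trunc}
For $m\ge1$ there are subspaces $H^n(m,R)^{\nw}\subset H^n(m,R)$, with bases
\[
\big\{[m,\nu]\ :\ (m,\nu)\text{ admissible},\ \ |\nu|=n,\ \ w(\nu)\le R<w(\nu^+)\big\},
\]
which have the following properties.
\begin{enumerate}
\item If $p\nmid m$, then $H^n(m,R)=H^n(m,R)^{\nw}$.
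\item If $p\mid m$, then $\Fr:H^n(m/p,R/p)\to H^n(m,R)$ is injective, and its image is a complement to $H^n(m,R)^{\nw}$.
\item For $0\le R'\le R$, the map $H^n(m,R)\to H^n(m,R')$ sends $[m,\nu]$ to $[m,\nu]$ if $w(\nu)\le R'$, and to $0$ otherwise.
\end{enumerate}
\end{prop}

To prove this, we identify $D^\bullet(m)$ with the dual of a bar complex, and then replace the bar resolution by a smaller one.

\subsection{The dual algebra}

\begin{construction}\label{cons:U}
Let $U$ be the ring of locally constant functions $\Zp\to\Fp$. The functions $\beta_j(a)=\binom aj$, $j\geq0$, form a basis of $U$. Let $\Fil_RU$ be the span of the $\beta_j$ with $j\le R$.

Let $\delta_i(a)$ be the $i$-th $p$-adic digit of $a$. By Lucas' theorem, $\beta_j=\prod_i\binom{\delta_i}{j_i}$, where $j=\sum j_ip^i$ is the expansion of $j$ in base $p$. Therefore, as a filtered algebra,
\[
U=\bigotimes_{i\ge0}U_i,\qquad U_i=\Fp[\delta_i]/(\delta_i^p-\delta_i),\qquad\deg\delta_i=p^i .
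\]
For $a\in\Zp$, let $\Fp(a)$ be $\Fp$ with $U$ acting by evaluation at $a$, placed in filtration degree $0$. Define a ring endomorphism $V$ of $U$ by $(Vf)(a)=f(pa)$. Then
\[
V(\delta_0)=0,\qquad V(\delta_{i+1})=\delta_i,\qquad V(\Fil_{pR}U)\subset\Fil_RU .
\]
\end{construction}

We call a filtered $U$-module \emph{free} if it is a direct sum of copies of $U$ with shifted filtrations. A resolution of $\Fp(0)$ by filtered $U$-modules is \emph{strict} if it remains exact after applying any $\Fil_R$. The usual comparison theorem holds in this setting: from a free filtered resolution to a strict one there is a filtered map lifting the identity of $\Fp(0)$, unique up to filtered homotopy. To see this, lift the images of basis elements within their filtration steps.

\begin{construction}[The bar resolution]\label{cons:bar}
Let $B_\bullet$ be the bar resolution of $\Fp(0)$, with $B_n=U\otimes U^{\otimes n}$ and the tensor product filtration. It is free. It is strict because its standard contraction preserves the filtration. Put
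\[
B_\bullet(m)=\Fp(-m)\otimes_UB_\bullet,\qquad\text{so that }B_n(m)=U^{\otimes n}.
\]
Identify $\Fp[[y]]$ with the dual of $U$ by making $(y^j)$ dual to $(\beta_j)$. Then $(1+y)^a$ is evaluation at $a$. It follows that multiplication in $U$ is dual to $g(y)\mapsto g(y_1+y_2+y_1y_2)$, and that $V$ is dual to $g\mapsto g^p$. Comparing differentials, we obtain
\begin{equation}\label{eq:dual}
D^\bullet(m,R)=\mathrm{Hom}_{\Fp}\big(\Fil_RB_\bullet(m),\Fp\big).
\end{equation}
Applying $V$ to every tensor factor gives a $V$-semilinear endomorphism of $B_\bullet$. The induced map $\Fil_{pR}B_\bullet(pm)\to\Fil_RB_\bullet(m)$ is dual to $\Fr$.
\end{construction}

\begin{construction}[The small resolution]\label{cons:small}
Let $X_i$ be the complex of free $U_i$-modules with one generator $\eps_{i,j}$ in each homological degree $j\ge0$, of filtration degree $p^iw(j)$, and with
\[
\partial\eps_{i,j}=
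\begin{cases}
\delta_i\,\eps_{i,j-1}&\text{if $j$ is odd},\\
(\delta_i^{p-1}-1)\,\eps_{i,j-1}&\text{if $j>0$ is even}.
\end{cases}
\]
Its associated graded is the periodic resolution of $\Fp$ over $\Fp[\delta_i]/(\delta_i^p)$.

Let $X=\bigotimes_{i\geq0}X_i$, meaning the colimit of the finite tensor products along the elements $\eps_{i,0}$. It is free over $U$, with basis $\eps_\nu=\bigotimes_i\eps_{i,\nu_i}$ in homological degree $|\nu|$ and filtration degree $w(\nu)$. By the K\"unneth formula its associated graded resolves $\Fp$. Since the filtration is exhaustive and bounded below, $X$ is a strict resolution of $\Fp(0)$.

Define a $V$-semilinear map $V:X\to X$ by
\[
V(\eps_\nu)=\eps_{(\nu_1,\nu_2,\dots)}\ \text{ if }\nu_0=0,\qquad V(\eps_\nu)=0\ \text{ if }\nu_0>0 .
\]
It is a map of complexes, being the tensor product of the augmentation $X_0\to\Fp$ and the isomorphisms $X_{i+1}\simeq X_i$. It sends $\Fil_{pR}$ into $\Fil_R$. Put $X(m)=\Fp(-m)\otimes_UX$. Then $V$ induces a map $V:X(pm)\to X(m)$.
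\end{construction}

\begin{lemma}\label{lem:replace}
The space $H^n(m,R)$ is dual to $H_n(\Fil_RX(m))$, compatibly with change of $R$. Under this duality, $\Fr$ is dual to the map induced by $V:\Fil_{pR}X(pm)\to\Fil_RX(m)$.
\end{lemma}

\begin{proof}
By the comparison theorem there is a filtered homotopy equivalence $\theta:X\to B_\bullet$ lifting the identity. Together with \eqref{eq:dual}, this gives the first statement.

Let $B'_\bullet$ be $B_\bullet$ with $U$ acting through $V$, and with $\Fil_RB'_\bullet=\Fil_{R/p}B_\bullet$. This is again a strict resolution of $\Fp(0)$. Both $\theta V$ and $V\theta$ are filtered $U$-linear maps $X\to B'_\bullet$ lifting the identity. They are therefore filtered homotopic, which gives the second statement.
\end{proof}

\subsection{The computation}

\begin{proof}[Proof of Prop~\ref{prop:trunc}]
Let $a_i$ be the digits of $-m$. Then $X(m)=M_0\otimes M$, where $M_0$ is obtained from $X_0$, and $M$ from $\bigotimes_{i\ge1}X_i$, by setting $\delta_i=a_i$. In the $i$-th factor, the differential is now a scalar and lowers the filtration degree by at least $p^i$. In particular
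\begin{equation}\label{eq:drop}
\partial(\Fil_RM)\subset\Fil_{R-p}M .
\end{equation}

Write $\eps_j=\eps_{0,j}$, and let $E_j\subset M_0$ be the span of $\eps_{j+1}$ and $\eps_j$. There are two cases.
\begin{itemize}
\item If $p\nmid m$, then $a_0\ne0$ and $a_0^{p-1}-1=0$. So $M_0=\bigoplus_{j\text{ even}}E_j$ as a filtered complex.
\item If $p\mid m$, then $a_0=0$. So $M_0=\Fp\eps_0\oplus\bigoplus_{j\text{ odd}}E_j$ as a filtered complex.
\end{itemize}
In each summand $E_j$ which occurs, $\partial\eps_{j+1}$ is a non-zero multiple of $\eps_j$. Let $X(m)^{\nw}$ be the sum of the corresponding complexes $E_j\otimes M$.

If $p\nmid m$, then $X(m)^{\nw}=X(m)$. If $p\mid m$, then
\[
X(m)=(\eps_0\otimes M)\oplus X(m)^{\nw}.
\]
Here $V$ kills the second summand, and maps $\Fil_R$ of the first isomorphically onto $\Fil_{R/p}X(m/p)$. Define $H^n(m,R)^{\nw}$ to be the summand dual to $H_n(\Fil_RX(m)^{\nw})$. Then (1) and (2) follow from Lem~\ref{lem:replace}.

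It remains to find the basis. We have
\[
\Fil_R(E_j\otimes M)=\big(\eps_{j+1}\otimes\Fil_{R-w(j+1)}M\big)\oplus\big(\eps_j\otimes\Fil_{R-w(j)}M\big).
\]
The subcomplex $E_j\otimes\Fil_{R-w(j+1)}M$ is acyclic, because $E_j$ is. The quotient by it is
\[
\eps_j\otimes\big(\Fil_{R-w(j)}M\big/\Fil_{R-w(j+1)}M\big).
\]
Since $w(j+1)-w(j)<p$, this quotient has zero differential by \eqref{eq:drop}. It has a basis consisting of the $\eps_\nu$ with $\nu_0=j$ and $w(\nu)\le R<w(\nu^+)$. The values of $j$ which occur are exactly those making $(m,\nu)$ admissible. Let $[m,\nu]$ be the dual basis.

When $R$ increases, the class of $\eps_\nu$ maps to the class of $\eps_\nu$ as long as $R<w(\nu^+)$, and to $0$ afterwards. Dualizing gives (3).
\end{proof}

\section{Main theorems II: cohomology}\label{s:main2}

\subsection{Equal characteristic}\label{ss:proofB}

\begin{proof}[Proof of Thm~\ref{B}]
The monomials $t^{-m}x^J$ with $m\ge0$ and $|J|\le m/s$ form a $k$-basis of $\Abar_s^n(K)$. The maps $d^j$ preserve $m$, since $d^0(t^{-m})=t^{-m}(1+x_1)^{-m}$. Use the coordinates $1+y_i=(1+x_i)/(1+x_{i-1})$, where $x_0=0$. This change of variables preserves the filtration by order of vanishing, and turns $d$ into the differential of Construction~\ref{cons:D}. Hence
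\[
\Abar_s^\bullet(K)=\bigoplus_{m\ge0}k\otimes D^\bullet(m,m/s).
\]
The $p$-th power map sends the $m$-th summand to the $pm$-th one by $c\otimes g\mapsto c^p\otimes g^p$. We again denote it by $\Fr$.

The summand $m=0$ is the complex $k\xrightarrow{0}k\xrightarrow{1}k\xrightarrow{0}\cdots$. Its cohomology is $k$ in degree $0$. In Lem~\ref{lem:ses} it contributes $\Fp$ to $H^0(C_s(K))$ and $k/\wp(k)$ to $H^1(C_s(K))$.

For the other summands, put
\[
\mathcal H^n=\bigoplus_{m\ge1}k\otimes H^n(m,m/s),\qquad
\mathcal H^{n,\nw}=\bigoplus_{m\ge1}k\otimes H^n(m,m/s)^{\nw}=\bigoplus_{(m,\nu)\in S_n(s)}k\cdot[m,\nu].
\]
Since $k$ is perfect, Prop~\ref{prop:trunc}(1),(2) show that $\Fr$ is injective on $\mathcal H^n$ and that
\[
\mathcal H^n=\bigoplus_{j\ge0}\Fr^j(\mathcal H^{n,\nw}).
\]
Therefore $\wp=\Fr-1$ is injective on $\mathcal H^n$, and $\mathcal H^{n,\nw}\to\mathcal H^n/\wp$ is bijective. The formula for $H^{n+1}(\Pi_K^s,\Fp)$ now follows from Lem~\ref{lem:ses} and Thm~\ref{thm:comp}.

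By Thm~\ref{thm:comp}, inflation from $s$ to $s'$ is induced by the projections $D^\bullet(m,m/s)\to D^\bullet(m,m/s')$. An element $(m,\nu)$ of $S_n(s)$ lies in $S_n(s')$ if and only if $w(\nu)\le m/s'$. So the statement on inflation is Prop~\ref{prop:trunc}(3).
\end{proof}

\begin{lemma}[Counting]\label{lem:count}
\hfill
\begin{enumerate}
\item If $s>1$ and $n\ge1$, then $S_n(s)$ is infinite.
\item If $0<s<s'$ and $n\ge0$, then $S_n(s)\cap S_n(s')$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1). For $i\ge1$, consider the sequence $\nu$ whose only non-zero entry is $\nu_i=n$. Put $c=s\,w(n)>0$. Then $(m,\nu)\in S_n(s)$ if and only if $m$ is prime to $p$ and lies in $[cp^i,cp^i+s)$.

Suppose that there is no such $m$ for all large $i$, and put $\eta_i=\lceil cp^i\rceil-cp^i\in[0,1)$. For large $i$ the integer $\lceil cp^i\rceil$ must be divisible by $p$. Also $\eta_i>0$, since otherwise $m=cp^i+1$ would be a solution. Now $\lceil cp^{i+1}\rceil/p$ is an integer in $[cp^i,cp^i+1)$, so it equals $\lceil cp^i\rceil$. Hence $\eta_{i+1}=p\,\eta_i>0$ for all large $i$. This contradicts $\eta_i<1$.

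Item (2). If $(m,\nu)$ lies in both sets, then
\[
s'w(\nu)\le m<s\big(w(\nu)+p-1\big).
\]
This bounds $w(\nu)$, which leaves finitely many $\nu$. It then bounds $m$.
\end{proof}

\subsection{Arbitrary characteristic}\label{ss:proofC}

We recall what we need about fields of norms. Let $K$ have characteristic $0$, let $K_\infty/K$ be the cyclotomic $\Zp$-extension, and put $\Gamma=\Gal(K_\infty/K)$. This extension is arithmetically profinite \cite[\S1.2]{Win83}; that is, the image $\Gamma^s$ of $G_K^s$ in $\Gamma$ is open for every $s$. Its Herbrand function $\psi_\infty$ is strictly increasing, with $\psi_\infty(s)\ge s$. By \cite[\S2.1, \S3.2, \S3.3]{Win83}, its field of norms is a field $E\simeq k'((t))$ with $k'/k$ finite, and there is an isomorphism $G_E\simeq G_{K_\infty}$ under which
\begin{equation}\label{eq:norms}
G_E^{\psi_\infty(s)}=G_{K_\infty}\cap G_K^s .
\end{equation}

\begin{lemma}\label{lem:norms}
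There are exact sequences, compatible as $s$ varies,
\[
1\to\Pi_E^{\psi_\infty(s)}\to\Pi_K^s\to\Gamma/\Gamma^s\to1,
\]
in which $\Gamma/\Gamma^s$ is a finite $p$-group.
\end{lemma}

\begin{proof}
For $\Pi=Q$ this is \eqref{eq:norms}. Since the quotient is a $p$-group, the sequence stays exact on passing to maximal pro-$p$ quotients.
\end{proof}

\begin{lemma}[D\'evissage]\label{lem:devissage}
Let $\Delta$ be an open normal subgroup of $p$-power index in a profinite group $\Pi$. Let $\Lambda\neq0$ be a finite $\Fp[\Pi/\Delta]$-module. If $H^n(\Delta,\Fp)$ is infinite, then so is $H^n(\Pi,\Lambda)$.
\end{lemma}

\begin{proof}
By Shapiro's lemma, $H^n(\Pi,\Lambda\otimes\Fp[\Pi/\Delta])\simeq H^n(\Delta,\Fp)\otimes\Lambda$, which is infinite. As $\Pi/\Delta$ is a $p$-group, $\Lambda\otimes\Fp[\Pi/\Delta]$ has a finite filtration with all graded pieces isomorphic to $\Lambda$.
\end{proof}

\begin{proof}[Proof of Thm~\ref{C}]
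Item (1). By \eqref{eq:open}, an open subgroup of $\Pi_K^s$ has the form $\Pi_L^z$ with $z\ge s>1$. So we may assume $\Pi'=\Pi_K^s$. In characteristic $p$, the group $H^n(\Pi_K^s,\Fp)$ is infinite by Thm~\ref{B} and Lem~\ref{lem:count}(1). In characteristic $0$ we have $\psi_\infty(s)>1$, and we conclude by Lems~\ref{lem:norms} and~\ref{lem:devissage}. For the statement about $\Lambda$, apply Lem~\ref{lem:devissage} to an open normal subgroup of $P_K^s$ acting trivially on $\Lambda$.

Item (2). For $s>1$ this follows from (1). For any $s>0$, an open subgroup $Q_L^z$ of $Q_K^s$ contains $Q_{L'}^{ez}$ as an open subgroup, where $L'/L$ is tame with ramification index $e$. Choose $e$ with $ez>1$. The claim follows, since $\mathrm{cd}_p$ does not increase on passing to a closed subgroup.

Item (3). In characteristic $p$ this is Thm~\ref{B} together with Lem~\ref{lem:count}(2). Suppose $K$ has characteristic $0$. The decreasing family $\Gamma^r$, for $s\le r\le s'$, takes finitely many values. So there are
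\[
s\le r_0<r_1<\dots<r_{n+1}\le s'
\]
such that $\overline\Gamma=\Gamma/\Gamma^{r_l}$ does not depend on $l$. Consider the Hochschild--Serre spectral sequences
\[
H^i\big(\overline\Gamma,H^j(\Pi_E^{\psi_\infty(r_l)},\Fp)\big)\Longrightarrow H^{i+j}(\Pi_K^{r_l},\Fp).
\]
By the case of characteristic $p$, the map from $l$ to $l+1$ on each $E_2$-term factors through the cohomology of $\overline\Gamma$ with finite coefficients. So it has finite image, and the same is then true on each $E_\infty$-term. Thus, modulo finite groups, each of the maps
\[
H^n(\Pi_K^{r_l},\Fp)\to H^n(\Pi_K^{r_{l+1}},\Fp)
\]
sends the $i$-th step of the Hochschild--Serre filtration into the $(i+1)$-st. This filtration has $n+1$ graded pieces, so the composite of the $n+1$ maps has finite image. Inflation from $s$ to $s'$ factors through this composite.
\end{proof}

\begin{thebibliography}{CPSK77}

\bibitem[Abr98a]{Abr98a}
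V.~A. Abrashkin, \emph{A ramification filtration of the Galois group of a local field. III}, Izv. Math. \textbf{62} (1998), 857--900.

\bibitem[Abr98b]{Abr98b}
V.~A. Abrashkin, \emph{A group-theoretical property of the ramification filtration}, Izv. Math. \textbf{62} (1998), 1073--1094.

\bibitem[Abr21a]{Abr21a}
V.~A. Abrashkin, \emph{Ramification filtration via deformations}, Sb. Math. \textbf{212} (2021), no.~2; arXiv:1701.02207.

\bibitem[Abr21b]{Abr21b}
V.~A. Abrashkin, \emph{Ramification filtration and differential forms}, arXiv:2105.11968.

\bibitem[AS02]{AS02}
A.~Abbes and T.~Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. \textbf{124} (2002), 879--920.

\bibitem[Col08]{Col08}
P.~Colmez, \emph{Conducteur d'Artin d'une repr\'esentation de de Rham}, Ast\'erisque \textbf{319} (2008), 187--212.

\bibitem[CPSK77]{CPSK77}
E.~Cline, B.~Parshall, L.~Scott and W.~van der Kallen, \emph{Rational and generic cohomology}, Invent. Math. \textbf{39} (1977), 143--163.

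\bibitem[Del84]{Del84}
P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 119--157.

\bibitem[Gor82]{Gor82}
N.~L. Gordeev, \emph{Infinitude of the number of relations in the Galois group of the maximal $p$-extension of a local field with restricted ramification}, Math. USSR-Izv. \textbf{18} (1982), 513--524.

\bibitem[KT18]{KT18}
K.~S. Kedlaya and M.~Temkin, \emph{Endomorphisms of power series fields and residue fields of Fargues--Fontaine curves}, Proc. Amer. Math. Soc. \textbf{146} (2018), 489--495.

\bibitem[MR84]{MR84}
M.~Matignon and M.~Reversat, \emph{Sous-corps ferm\'es d'un corps valu\'e}, J. Algebra \textbf{90} (1984), 491--515.

\bibitem[Sai09]{Sai09}
T.~Saito, \emph{Wild ramification and the characteristic cycle of an $\ell$-adic sheaf}, J. Inst. Math. Jussieu \textbf{8} (2009), 769--829.

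\bibitem[Ser79]{Ser79}
J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[Win83]{Win83}
J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 59--89.

\end{thebibliography}

\end{document}
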